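# A short proof of Wilcox's theorem on supports for the rational Cherednik algebra of type A

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wilcox determined the supports of the simple modules in category $\mathcal O$ for the rational Cherednik algebra of $S_n$, and the subquotients of the filtration by support. We deduce both results, including the labelling of the simple objects, from general properties of parabolic induction and the ordinary KZ functor. The method is to read the class of a module as a symmetric function and look at its monomial coefficients. These are nonnegative, they determine the support, and they compute the Hom spaces we need. The proof is uniform in the parameter and includes denominator 2.

## 1. The theorem

Fix coprime integers $r$ and $m\ge2$, and put $c=r/m$. The rational Cherednik algebra $H_n$ is generated by commuting elements $x_1,\dots,x_n$, commuting elements $y_1,\dots,y_n$, and the group $S_n$, which permutes both families. The remaining relations are
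$$[y_i,x_j]=c\,\sigma_{ij}\quad(i\ne j),\qquad [y_i,x_i]=1-c\sum_{j\ne i}\sigma_{ij},$$
where the $\sigma_{ij}$ are the transpositions.

Let $\mathcal O_n$ be the category of finitely generated $H_n$-modules on which the $y_i$ act locally nilpotently. Such a module is finitely generated over $\mathbb C[x_1,\dots,x_n]$, so it has a support in $\mathbb C^n$. For $\lambda\vdash n$, write $\tau_\lambda$ for the irreducible $S_n$-module, $\Delta(\lambda)=\mathbb C[x]\otimes\tau_\lambda$ for the standard module, and $L(\lambda)$ for its simple quotient.

Let $X_q\subset\mathbb C^n$ be the set of points having $q$ disjoint groups of $m$ equal coordinates. Different groups may share a value. Let $\mathcal O_n^q$ be the Serre subcategory of modules supported in $X_q$. It is zero if $qm>n$.

A partition $\nu$ is *restricted* if $\nu_i-\nu_{i+1}<m$ for all $i$, that is, if its transpose $\nu'$ is $m$-regular. Every partition is uniquely of the form $\lambda=m\mu+\nu$ with $\mu$ a partition and $\nu$ restricted. Here $|\mu|=\sum_i i\lfloor(\lambda_i-\lambda_{i+1})/m\rfloor$.

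The Hecke algebra $\mathcal H_p(v)$ has generators $T_1,\dots,T_{p-1}$, the braid relations, and the relations $(T_i-1)(T_i+v)=0$. The elements $-T_i$ are the generators used by Dipper and James [DJ]. Write $\mathrm{Sp}^\kappa$ for their Specht modules. If $v$ has order $m$ and $\kappa$ is $m$-regular, then $\mathrm{Sp}^\kappa$ has a simple quotient $D^\kappa$, and these quotients are pairwise nonisomorphic.

**Theorem** (Wilcox [W, Theorems 1.6 and 1.8]). *Let $c>0$ and $n=qm+p$ with $p,q\ge0$. Let $\mu$ range over the partitions of $q$, and $\nu$ over the restricted partitions of $p$.*

**(A)** *The support of $L(m\mu+\nu)$ is $X_q$.*

**(B)** *The category $\mathcal O_n^q/\mathcal O_n^{q+1}$ is equivalent to the category of finite-dimensional modules over $\mathbb CS_q\otimes\mathcal H_p(e^{2\pi ic})$, by an equivalence sending $L(m\mu+\nu)$ to $\tau_\mu\otimes D^{\nu'}$.*

*For $c<0$, the same statements hold with $L((m\mu+\nu)')$ in place of $L(m\mu+\nu)$.*

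### Earlier proofs

Wilcox starts from the modules of small support that Calaque, Enriquez and Etingof [CEE] built from equivariant $D$-modules. He also uses Losev's classification of two-sided ideals, an explicit homomorphism between spherical algebras, and an analytic construction of modules from local systems. This settles $c=1/m$. Equivalences of categories from [Ro] and [BE] then give the other numerators.

Shan and Vasserot [SV] study supports through Rouquier's equivalence with the $q$-Schur algebra [Ro] and the quantum Frobenius homomorphism. Their results in type A are summarised in [BL, §2.5].

The most direct earlier route I know to the equivalence in (B) is that of Losev and Shelley-Abrahamson [LS]. They represent the quotient functor by an induced module $P$. They then compute $\operatorname{End}(P)$ using the monodromy of restriction functors, a transitivity theorem of Gordon and Martino for that monodromy, and calculations in Hecke algebras.

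### What is new

The contribution is the proof. We borrow the module $P$ from [LS], and replace the difficult steps of the earlier arguments by three short ones.

1. The projectivity of the polynomial representation gives a theory of weights directly in $\mathcal O_n$ (Lemma 1).
2. A weight of multiplicity one, together with Young's rule, constructs the modules $L(m\mu)$ and shows that the minimally supported part of $\mathcal O_{qm}$ is semisimple (Lemma 5 and Proposition 6).
3. Extracting one coefficient from a product of symmetric functions computes $\operatorname{End}(P)$ (Proposition 7).

Apart from classical facts on symmetric groups and their Hecke algebras, the inputs are those listed in §2. They are general facts, valid for all finite Coxeter groups and all parameters. We assume no result of [W], [CEE], [SV], [LS] or [Ro]. We also prove what we need about finite-dimensional modules.

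The argument recovers two further known results: the character of $L(m\mu)$, found in [EGL], and the formula $L(m\mu+\nu)\cong\operatorname{Ind}(L(m\mu)\boxtimes L(\nu))$ of [SV].

Our equivalence is $\operatorname{Hom}(P,-)$, with $S_q$ acting through a direct sum decomposition. We do not compute monodromy along the smaller strata, which the theorem does not involve. Wilcox's separate results on Cherednik algebras of varieties are not treated here.

## 2. Background

Compositions have positive parts. For a composition $\alpha=(\alpha_1,\dots,\alpha_k)$ of $n$, let $S_\alpha$ be the Young subgroup, and let $\mathcal O_\alpha$ be category $\mathcal O$ for $H_{\alpha_1}\otimes\dots\otimes H_{\alpha_k}$. We take $\mathcal O_0$ to be the category of finite-dimensional vector spaces.

**Category $\mathcal O$** [GGOR, §§2–3]. Objects of $\mathcal O_\alpha$ have finite length, and Hom spaces are finite-dimensional. The simple objects are the outer products $E_1\boxtimes\dots\boxtimes E_k$ of simple modules. The Euler element is
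$$\mathbf e=\sum_i x_iy_i+c\sum_{i<j,\ \sigma_{ij}\in S_\alpha}(1-\sigma_{ij}).$$
It acts locally finitely, commutes with $S_\alpha$, and satisfies $[\mathbf e,x_i]=x_i$ and $[\mathbf e,y_i]=-y_i$.

For an irreducible $S_\alpha$-module $\tau$, the element $\mathbf e$ acts on $\tau\subset\Delta(\tau)$ by a scalar $a(\tau)$. The module $\Delta(\tau)$ contains $L(\tau)$ once, and its other composition factors $L(\xi)$ satisfy $a(\xi)-a(\tau)\in\mathbb Z_{>0}$. Thus the classes of the standard modules form a basis of the Grothendieck group, related unitriangularly to the basis of simple modules.

**Induction and restriction.** Bezrukavnikov and Etingof [BE] define linear functors $\operatorname{Res}_\alpha:\mathcal O_n\to\mathcal O_\alpha$ and $\operatorname{Ind}_\alpha:\mathcal O_\alpha\to\mathcal O_n$ by completing at a point $b$ with stabiliser $S_\alpha$. Up to isomorphism, the functors do not depend on $b$. We use four properties.

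* **(F1)** They are exact and biadjoint. See [BE, Proposition 3.9 and Theorem 3.10], and [Sh] or [Lo] for the second adjunction.
* **(F2)** Under $[\Delta(\tau)]\mapsto[\tau]$, they act on Grothendieck groups as ordinary restriction and induction [BE, Proposition 3.14].
* **(F3)** $\operatorname{Res}_\alpha M\ne0$ if and only if $b\in\operatorname{Supp}M$. This is immediate from the construction.
* **(F4)** They are transitive [Sh, Corollary 2.5] and, by construction, compatible with outer products.

Write $M*N=\operatorname{Ind}(M\boxtimes N)$.

**The KZ functor** [GGOR, Theorems 5.13–5.15]. This is needed only in §7. For every $c\in\mathbb C$, monodromy on the locus of distinct coordinates gives an exact functor
$$\mathrm{KZ}:\mathcal O_p\to\mathcal H_p(v)\text{-mod}.$$
Either value $v=e^{\pm2\pi ic}$ may be used, according to the orientation of the half-turns $T_i$. The functor is represented by $Q=\operatorname{Ind}_{(1^p)}\mathbb C[x_1,\dots,x_p]$ (see [BE, Example 3.15]), and it identifies $\operatorname{End}(Q)^{\rm op}$ with $\mathcal H_p(v)$.

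**Symmetric functions** [Ma, Chapter I]. We write $s_\lambda$ and $h_\lambda$ for the Schur and complete symmetric functions in $z=(z_1,z_2,\dots)$, and $f(z^m)$ for $f(z_1^m,z_2^m,\dots)$. Partitions and monomials are ordered lexicographically. The coefficient of $z^\alpha$ in $s_\lambda$ is $K_{\lambda\alpha}=\dim\tau_\lambda^{S_\alpha}$, and the leading term of $s_\lambda$ is $z^\lambda$. Young's rule reads
$$h_\mu=s_\mu+\sum_{\lambda>\mu}K_{\lambda\mu}s_\lambda .$$

In §§3–6 we assume $c=r/m>0$.

## 3. Weights

Define the *character* $\operatorname{ch}M$ of $M\in\mathcal O_n$ by additivity and the rule $\operatorname{ch}\Delta(\lambda)=s_\lambda$. It determines the composition factors of $M$. For a composition $\gamma$ of $n$, let $w_\gamma(M)$ be the coefficient of $z^\gamma$ in $\operatorname{ch}M$. It does not depend on the order of the parts. Call $\gamma$ a *weight* of $M$ if $w_\gamma(M)\ne0$.

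By (F2), induction multiplies characters and restriction splits the alphabet. Explicitly,
$$\operatorname{ch}\operatorname{Ind}_\alpha(M_1\boxtimes\dots\boxtimes M_k)=\prod_i\operatorname{ch}M_i.$$
If $\gamma=(\gamma^1,\dots,\gamma^k)$ *refines* $\alpha$, meaning that each $\gamma^i$ is a composition of $\alpha_i$, then
$$w_\gamma(M)=\sum_{E_1,\dots,E_k\text{ simple}}[\operatorname{Res}_\alpha M:E_1\boxtimes\dots\boxtimes E_k]\ \prod_i w_{\gamma^i}(E_i).\tag{1}$$

We write $\Delta(k)$ and $L(k)$ for the modules labelled by the one-row partition $(k)$. The polynomial representation in $\mathcal O_\alpha$ and its simple quotient are
$$U_\alpha=\Delta(\alpha_1)\boxtimes\dots\boxtimes\Delta(\alpha_k),\qquad \overline U_\alpha=L(\alpha_1)\boxtimes\dots\boxtimes L(\alpha_k).$$
Let $Y_\gamma\subset\mathbb C^n$ be the union of the $S_n$-translates of the fixed space of $S_\gamma$.

**Lemma 1.** *Let $M\in\mathcal O_n$.*

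(a) $w_\alpha(M)=[\operatorname{Res}_\alpha M:\overline U_\alpha]=\dim\operatorname{Hom}(U_\alpha,\operatorname{Res}_\alpha M)$. *In particular, $w_\alpha(M)\ge0$.*

(b) *The leading term of $\operatorname{ch}L(\lambda)$ is $z^\lambda$. If the leading term of $\operatorname{ch}M$ is $z^\lambda$, then $L(\lambda)$ is a composition factor of $M$, and every other composition factor has a smaller label.*

(c) *$\operatorname{Supp}M$ is the union of the sets $Y_\gamma$ over the weights $\gamma$ of $M$.*

*Proof.* (a) Each $1-\sigma_{ij}$ is positive semidefinite in a unitary representation, and $c>0$. Hence $a(\mathrm{triv})=0$, while $a(\tau)>0$ for every other irreducible $\tau$.

For $N\in\mathcal O_\alpha$, let $N_0$ be the generalised $0$-eigenspace of $\mathbf e$. The functor $N\mapsto N_0$ is exact. It sends $\overline U_\alpha$ to the trivial representation and every other simple module to zero. So $N_0$ has dimension $[N:\overline U_\alpha]$ and is fixed pointwise by $S_\alpha$. It is killed by the $y_i$, because $-1$ is not an eigenvalue of $\mathbf e$. Therefore $N_0=\operatorname{Hom}(U_\alpha,N)$, which gives the second equality.

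By additivity, it suffices to check the first equality for $M=\Delta(\lambda)$. By (F2), both sides are then $\dim\tau_\lambda^{S_\alpha}$.

(b) By (a), every monomial of $\operatorname{ch}L(\lambda)$ occurs in $s_\lambda$. So the Schur expansion of $\operatorname{ch}L(\lambda)$ involves only $s_\kappa$ with $\kappa\le\lambda$. The coefficient of $s_\lambda$ is $1$ by unitriangularity. This proves the first assertion, and the second follows from it.

(c) Let $b$ have stabiliser $S_\alpha$. By (b), every simple module has a weight. Hence (1) and (a) show that $\operatorname{Res}_\alpha M\ne0$ exactly when some weight of $M$ refines $\alpha$. This happens exactly when $b\in Y_\gamma$ for some weight $\gamma$. Now apply (F3) and the $S_n$-invariance of the support. ∎

The next lemma will be our test for simplicity. It is the weight version of a standard observation about supports (compare [BL, §2.4]).

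**Lemma 2.** *Let $E_i\in\mathcal O_{\alpha_i}$ be simple, and let $\gamma^i$ be a weight of $E_i$. Then $(\gamma^1,\dots,\gamma^k)$ is a weight of every nonzero submodule and every nonzero quotient of $\operatorname{Ind}_\alpha(E_1\boxtimes\dots\boxtimes E_k)$.*

*Proof.* Let $M$ be such a submodule or quotient. By one of the two adjunctions, $E_1\boxtimes\dots\boxtimes E_k$ is a quotient or a submodule of $\operatorname{Res}_\alpha M$. It contributes a positive term to (1), and no term of (1) is negative. ∎

## 4. The possible supports

This section reproves, in terms of weights, results of Berest, Etingof and Ginzburg [BEG] and of [BE, Example 3.25]. The trace argument follows [BEG]. The singular polynomials are Dunkl's [Du]; see also [CE].

**Lemma 3.** *We have $\operatorname{ch}L(m)=\sum_i z_i^m$. Every weight of a module $M\in\mathcal O_n$ is refined by a weight of $M$ all of whose parts are $1$ or $m$.*

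*Proof.* Call $k\ge2$ *cuspidal* if $(k)$ is the only weight of $L(k)$, that is, if $\operatorname{ch}L(k)=\sum_i z_i^k$.

If $\alpha$ is a weight of $M$, then $\overline U_\alpha$ occurs in $\operatorname{Res}_\alpha M$. By (1), replacing a part $\alpha_i$ by any weight of $L(\alpha_i)$ gives another weight of $M$. Repeating this, we reach a weight whose parts are all $1$ or cuspidal. It remains to show that $k$ is cuspidal if and only if $k=m$.

*Suppose that $k$ is cuspidal.* Put $u=ck$, and let $V$ be the $(k-1)$-dimensional reflection representation. We have
$$\sum_i z_i^k=\sum_{j=0}^{k-1}(-1)^js_{(k-j,1^j)},\qquad \tau_{(k-j,1^j)}=\Lambda^jV,\qquad a(\Lambda^jV)=ju.$$
For a $k$-cycle $g$, it follows that
$$\operatorname{tr}\big(g\,t^{\mathbf e}\mid L(k)\big)=\frac{\det(1-t^ug\mid V)}{\det(1-tg\mid\mathbb C^k)}=\frac{1+t^u+\dots+t^{(k-1)u}}{1-t^k}.$$
The module $L(k)$ is a graded quotient of $\mathbb C[x]$, with $\mathbf e$ acting by the degree. So $u$ is an integer.

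By Lemma 1(c), $L(k)$ is supported on the diagonal line. Hence it is finitely generated over $\mathbb C[x_1+\dots+x_k]$, and so is each eigenspace of $g$. The trace is therefore a polynomial divided by $1-t$. If $\gcd(u,k)>1$, there would be a number $\zeta\ne1$ with $\zeta^u=\zeta^k=1$, and the displayed function would have a pole at $\zeta$. Thus $c=u/k$ is in lowest terms, and $k=m$.

*Now we show that $m$ is cuspidal.* On $\Delta(m)=\mathbb C[x_1,\dots,x_m]$ we have
$$y_j=\partial_j-c\sum_{l\ne j}\frac{1}{x_j-x_l}(1-\sigma_{jl}).$$
Put $G=\prod_l(1-tx_l)^c$ and $G_i=G/(1-tx_i)$. Let $f_i$ be the coefficient of $t^r$ in $G_i$. For $j\ne i$,
$$y_jG_i=-\frac{ct\,G_i}{1-tx_j}-c\,\frac{G_i-G_j}{x_j-x_i}=0.$$
Also $\sum_iG_i=mG-c^{-1}t\,\partial_tG$, so $\sum_if_i=0$. Hence every $y_j$ kills every $f_i$.

The polynomial $f_1$ is homogeneous of degree $r>0$. It is nonzero because $f_1(1,0,\dots,0)=(-1)^r\binom{c-1}{r}$. So it generates a proper submodule of $\Delta(m)$, and the support of $L(m)$ lies in $\{f_1=0\}$. By Lemma 1(c), $(1^m)$ is not a weight of $L(m)$. Since no $k<m$ is cuspidal, any weight other than $(m)$ could be refined to the weight $(1^m)$. Thus $m$ is cuspidal. ∎

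Put $d(\gamma)=\sum_i\lfloor\gamma_i/m\rfloor$. For $M\ne0$, let $d(M)$ be the minimum of $d(\gamma)$ over the weights of $M$.

**Corollary 4.** *If $M\ne0$, then $\operatorname{Supp}M=X_{d(M)}$. If $n=qm+p$ and $M\in\mathcal O_n^q$, then $M\in\mathcal O_n^{q+1}$ if and only if $w_{(m^q,1^p)}(M)=0$. Finally, $\mathcal O_n^q*\mathcal O_{n'}^{q'}\subset\mathcal O_{n+n'}^{q+q'}$.*

*Proof.* Refinement does not increase $d$. By Lemma 3, the minimum $d(M)$ is therefore attained at a weight $\gamma=(m^{d(M)},1,\dots,1)$, for which $Y_\gamma=X_{d(M)}$. Every weight $\delta$ satisfies $Y_\delta\subset X_{d(\delta)}\subset X_{d(M)}$. The first two assertions now follow from Lemma 1(c). The last holds because characters multiply and $\lfloor\,\cdot/m\rfloor$ is superadditive. ∎

Write $\mathcal C_q=\mathcal O_{qm}^q$. By Corollary 4, it consists of the modules whose characters involve only the powers $z_i^m$. Every nonzero object of $\mathcal C_q$ has the weight $(m^q)$.

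## 5. Projective objects and minimal support

Put $P_\alpha=\operatorname{Ind}_\alpha\overline U_\alpha$.

**Lemma 5.** *Let $n=qm+p$ and $\alpha=(m\beta,1^p)$, where $\beta$ is a composition of $q$. Then $P_\alpha$ is a projective object of $\mathcal O_n^q$ with character $h_\beta(z^m)\,h_1(z)^p$. Moreover,*
$$\dim\operatorname{Hom}(P_\alpha,M)=w_\alpha(M)\qquad\text{for all }M\in\mathcal O_n^q.\tag{2}$$

*Proof.* The module $P_{(m^k)}$ has character $(\sum_i z_i^m)^k$, whose leading term is $z_1^{km}$. So it lies in $\mathcal C_k$ and has $L(km)$ as a composition factor. Hence $L(km)\in\mathcal C_k$.

Every nonzero object of $\mathcal C_k$ has the weight $(m^k)$, and this weight has multiplicity one in $\operatorname{ch}\Delta(km)=h_{km}$. Therefore **$L(km)$ is the only composition factor of $\Delta(km)$ that lies in $\mathcal C_k$.**

Let $M\in\mathcal O_n^q$, and let $E_1\boxtimes E_2\boxtimes\cdots$ be a composition factor of $\operatorname{Res}_\alpha M$. By (1), any concatenation of weights of the $E_i$ is a weight of $M$. Thus
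$$q\le\sum_i d(E_i)\le\sum_i\lfloor\alpha_i/m\rfloor=q.$$
It follows that $E_i\in\mathcal C_{\beta_i}$ for each part $\beta_i$. Since also $\Delta(1)=L(1)$, we conclude:

$(\dagger)$ *The only composition factor of $U_\alpha$ that can occur in $\operatorname{Res}_\alpha M$ is $\overline U_\alpha$.*

As $[U_\alpha:\overline U_\alpha]=1$, every map $U_\alpha\to\operatorname{Res}_\alpha M$ factors through $\overline U_\alpha$. Hence
$$\operatorname{Hom}(P_\alpha,M)=\operatorname{Hom}(\overline U_\alpha,\operatorname{Res}_\alpha M)=\operatorname{Hom}(U_\alpha,\operatorname{Res}_\alpha M),$$
and Lemma 1(a) gives (2). A left exact functor whose dimension is additive is exact. So $\operatorname{Hom}(P_\alpha,-)$ is exact on $\mathcal O_n^q$.

To find the character, take $p=0$ and $M=L(qm)$. The module $\operatorname{Res}_{m\beta}M$ is nonzero by (1), since the weight $(m^q)$ refines $m\beta$. It is a quotient of $\operatorname{Res}_{m\beta}\Delta(qm)$, which has the same composition factors as $U_{m\beta}$ by (F2). By $(\dagger)$, it is therefore $\overline U_{m\beta}$.

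Thus $w_{m\beta}(L(qm))=1$ for every composition $\beta$ of $q$. This says that $\operatorname{ch}L(qm)=h_q(z^m)$, for every $q$. Multiplying these characters gives the formula for $\operatorname{ch}P_\alpha$. By Corollary 4, that formula also shows $P_\alpha\in\mathcal O_n^q$. ∎

**Proposition 6.** *For every $\mu\vdash q$, the module $L(m\mu)$ is a projective object of $\mathcal C_q$, and $\operatorname{ch}L(m\mu)=s_\mu(z^m)$. The category $\mathcal C_q$ is semisimple.*

*Proof.* Use descending induction on $\mu$. For $\lambda>\mu$, the induction hypothesis and (2) give
$$\dim\operatorname{Hom}(P_{m\mu},L(m\lambda))=K_{\lambda\mu}.$$
So $P_{m\mu}$ maps onto $\bigoplus_{\lambda>\mu}L(m\lambda)^{\oplus K_{\lambda\mu}}$. This sum is projective in $\mathcal C_q$, and hence
$$P_{m\mu}\cong R\oplus\bigoplus_{\lambda>\mu}L(m\lambda)^{\oplus K_{\lambda\mu}}$$
with $R$ projective in $\mathcal C_q$. By Young's rule, $\operatorname{ch}R=s_\mu(z^m)$. In particular, $w_{m\mu}(R)=1$.

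If $0\ne R'\subsetneq R$ were a submodule, then both $R'$ and $R/R'$ would have the weight $m\mu$, by Lemma 2. So $R$ is simple, and its leading term shows that $R\cong L(m\mu)$.

By Lemma 1(b), every simple object of $\mathcal C_q$ has a label of the form $m\mu$. All simple objects are therefore projective, and $\mathcal C_q$ is semisimple. ∎

Put $A=P_{(m^q)}$. Its character is $h_1(z^m)^q=\sum_\mu(\dim\tau_\mu)\,s_\mu(z^m)$. By Proposition 6, we may fix an isomorphism $A\cong\bigoplus_{\mu\vdash q}L(m\mu)\otimes\tau_\mu^*$. It gives
$$\operatorname{End}(A)^{\rm op}=\prod_{\mu\vdash q}\operatorname{End}_{\mathbb C}(\tau_\mu)=\mathbb CS_q,\qquad \operatorname{Hom}(A,L(m\mu))=\tau_\mu.\tag{3}$$

## 6. The subquotients and their simple objects

Let $n=qm+p$ and $\omega=(m^q,1^p)$. Put
$$Q=P_{(1^p)},\qquad B=\operatorname{End}(Q)^{\rm op},\qquad P=A*Q.$$
By (F4), $P\cong P_\omega$.

**Proposition 7.** *For $M\in\mathcal C_q$ and $N\in\mathcal O_p$, the map*
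$$\operatorname{Hom}(A,M)\otimes\operatorname{Hom}(Q,N)\longrightarrow\operatorname{Hom}(P,M*N),\qquad f\otimes g\mapsto\operatorname{Ind}(f\boxtimes g),$$
*is an isomorphism.*

*Proof.* Induction is exact. It kills no simple module, because a product of nonzero characters is nonzero. So it is faithful, and the map is injective.

We have $M*N\in\mathcal O_n^q$ by Corollary 4. By (2), it therefore suffices to prove
$$w_\omega(M*N)=w_{(m^q)}(M)\,w_{(1^p)}(N).$$
Every monomial of $\operatorname{ch}M$ is a product of $q$ factors of the form $z_i^m$. Since $m\ge2$, the only such monomial dividing $z^\omega=z_1^m\cdots z_q^m\,z_{q+1}\cdots z_{q+p}$ is $z_1^m\cdots z_q^m$. The equality follows. ∎

These maps respect composition. Taking $M=A$ and $N=Q$, and using (3), we obtain
$$\operatorname{End}(P)^{\rm op}\cong\mathbb CS_q\otimes B.$$
For general $M$ and $N$, Proposition 7 is an isomorphism of modules over this algebra.

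We now use a standard fact. Suppose $P$ is projective in a $\mathbb C$-linear abelian category with objects of finite length and finite-dimensional Hom spaces. Then $\operatorname{Hom}(P,-)$ identifies the quotient by its kernel with the category of finite-dimensional $\operatorname{End}(P)^{\rm op}$-modules. In particular, it gives a bijection from the simple objects it does not kill to the simple modules.

By Lemma 5 and Corollary 4, the functor $F=\operatorname{Hom}(P,-)$ is exact on $\mathcal O_n^q$ and has kernel $\mathcal O_n^{q+1}$. It therefore induces an equivalence
$$\mathcal O_n^q/\mathcal O_n^{q+1}\ \simeq\ (\mathbb CS_q\otimes B)\text{-mod}.\tag{4}$$

Call a partition $\nu$ *full* if $L(\nu)$ has full support. By the case $q=0$ of (4), the simple $B$-modules are the spaces $\operatorname{Hom}(Q,L(\nu))$ with $\nu\vdash p$ full. For such $\nu$ and any $\mu\vdash q$, Proposition 7 gives
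$$F\big(L(m\mu)*L(\nu)\big)\cong\tau_\mu\otimes\operatorname{Hom}(Q,L(\nu)).\tag{5}$$
The right side is simple, and every simple $\mathbb CS_q\otimes B$-module has this form.

By Lemma 2, every nonzero submodule or quotient of $L(m\mu)*L(\nu)$ has the weight $\omega$, so $F$ does not kill it. Since $F$ is exact and (5) is simple, $L(m\mu)*L(\nu)$ is simple. Its character has leading term $z^{m\mu+\nu}$. Thus
$$L(m\mu)*L(\nu)\cong L(m\mu+\nu).\tag{6}$$
Together, (4), (5) and (6) show:

$(\ddagger)$ *The simple modules with support $X_q$ are exactly the $L(m\mu+\nu)$ with $\mu\vdash q$ and $\nu\vdash p$ full.*

**Proof of (A) for $c>0$.** It remains to show that a partition $\lambda$ is full if and only if it is restricted.

Suppose $\lambda$ is restricted. By Corollary 4 and $(\ddagger)$, we can write $\lambda=m\mu+\nu$ with $\nu$ full. Since $\lambda$ is restricted, $\mu$ is empty. So $\lambda$ is full.

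Suppose $\lambda$ is not restricted. Write $\lambda=m\mu+\kappa$ with $\mu$ nonempty. By Lemma 1(b), $L(\lambda)$ is a composition factor of $L(m\mu)*L(\kappa)$. (Wilcox uses the same induced module at this point.) By Proposition 6 and Corollary 4, this module is supported in $X_{|\mu|}$. So $\lambda$ is not full. ∎

## 7. Hecke labels and negative parameters

Let $v$ be either of $e^{\pm2\pi ic}$. By §2, we have $B=\mathcal H_p(v)$ and $\operatorname{Hom}(Q,-)=\mathrm{KZ}$. The following identification is well known. We include a proof to fix the conventions.

**Lemma 8.** *If $c=r/m>0$ and $\nu\vdash p$ is restricted, then $\mathrm{KZ}(L(\nu))\cong D^{\nu'}$.*

*Proof.* Let $c$ vary in $\mathbb C$ for the moment. The module $\mathrm{KZ}(\Delta(\nu))$ is the monodromy representation of the connection
$$d+c\sum_{i<j}(1-\sigma_{ij})\,d\log(x_i-x_j)$$
with fibre $\tau_\nu$. It depends holomorphically on $c$, and so does $\mathrm{Sp}^{\nu'}$.

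At $c=0$ the two modules are isomorphic. Indeed, on both of them $T_i$ acts as $\sigma_{i,i+1}$ acts on $\tau_\nu$; recall that the Dipper–James generators are the $-T_i$. Near $c=0$ the Hecke algebra is semisimple, so the two modules remain isomorphic by Tits' deformation argument. The trace of any word in the $T_i$ on either module is an entire function of $c$. So these traces agree for all $c$, and the two modules always have the same composition factors.

Return to $c=r/m$, and use ascending induction on $\nu$. The module $D^{\nu'}$ is a composition factor of $\mathrm{KZ}(\Delta(\nu))$. By Lemma 1(b) and §6, it is therefore $\mathrm{KZ}(L(\kappa))$ for some restricted $\kappa\le\nu$. If $\kappa<\nu$, induction gives $D^{\nu'}\cong D^{\kappa'}$, which is false. Hence $\kappa=\nu$. ∎

**Proof of (B) for $c>0$.** By (4), the functor $F$ induces an equivalence
$$\mathcal O_n^q/\mathcal O_n^{q+1}\simeq\big(\mathbb CS_q\otimes\mathcal H_p(v)\big)\text{-mod}.$$
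By (5), (6) and Lemma 8, it sends $L(m\mu+\nu)$ to $\tau_\mu\otimes D^{\nu'}$. This holds for both choices $v=e^{\pm2\pi ic}$. ∎

**Proof of (A) and (B) for $c<0$.** The map fixing the $x_i$ and $y_i$ and sending $\sigma_{ij}$ to $-\sigma_{ij}$ identifies the algebras with parameters $c$ and $-c$. It preserves supports and transposes the labels of simple modules. Apply the positive case to $-c$, choosing $v=e^{-2\pi i(-c)}=e^{2\pi ic}$. ∎
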